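\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{relint}
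\DeclareMathOperator{\vertices}{vert}

\title{Copositivity, essential faces and single-path tracking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feliu, Ferrer and Telek decide whether a signomial is copositive by locating the first point at which a path of coefficients meets the signed discriminant of a face of the Newton polytope. We find the optimal form of this criterion for every signed support: we describe combinatorially a family of faces that suffices, and show that none of its members can be omitted. This determines the algebraic boundary of every sparse copositive cone, with or without prescribed signs.

On each face of the family, the critical system has at most one positive zero for all coefficients if and only if the signed support of the face is nonseparable. Finally, we extend single-path tracking to all nonseparable signed supports, with a bound on the number of Newton steps that does not depend on the coefficients.
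\end{abstract}

\maketitle

\section{Introduction}

A polynomial, or more generally a signomial (real exponents are allowed), is \emph{copositive} if it is nonnegative on $\R^n_{>0}$. Questions about multistationarity of reaction networks and convergence of Feynman integrals reduce to this property \cite{CFMW,ST}. The boundary of a cone of copositive polynomials is governed by discriminants. For forms of a fixed degree, Nie proved that its Zariski closure is cut out by the principal $\A$-determinant, whose factors are the discriminants of the faces of the Newton polytope \cite[Proposition 6.5]{Nie}. For an arbitrary support $\A\subseteq\Z^n$, Sturmfels and Telek proved that the boundary lies in this hypersurface, and observed that some factors can be superfluous \cite[Theorem 5.4, Example 5.5]{ST}.

Feliu, Ferrer and Telek \cite{FFT} turned this connection into a test for copositivity. Fix disjoint finite sets $\A_+,\A_-\subseteq\R^n$ with $\varnothing\neq\A_-\subseteq P\coloneqq\conv(\A_+)$, and put $\A=\A_+\cup\A_-$. A signomial $f$ with \emph{signed support} $(\A_+,\A_-)$ is the member $f_1$ of the family
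\begin{equation}\label{eq:path}
f_t=\sum_{a\in\A_+}c_a\,x^a-\sum_{b\in\A_-}c_b\,t^{h(b)}x^b,\qquad t>0,
\end{equation}
where $c\in\R^\A_{>0}$ and $h\colon\A_-\to\R_{>0}$ is a \emph{height function}. For a face $\Gamma$ of $P$, possibly $P$ itself, the truncation $f^\Gamma_t$ keeps the terms with exponent in $\Gamma$. Let
\[
T_\Gamma\coloneqq\{t>0: f_t^\Gamma\text{ has a positive singular zero}\},\qquad T\coloneqq\bigcup\nolimits_\Gamma T_\Gamma .
\]
By \cite[Theorem A]{FFT}, $T$ has a minimum $t_*$, and $f$ is copositive exactly when $t_*\geq1$. The precise form of that criterion \cite[Theorem 2.9]{FFT} uses the family $\mathcal F$ of faces $\Gamma$ for which $\A_-\cap\Gamma$ is nonempty and lies in no proper face of $\Gamma$. Each face costs one system of equations, its \emph{critical system}.

Our first result says exactly which of these systems are needed. We call a face $\Gamma$ \emph{irreducible} if $\A_-\cap\Gamma$ cannot be covered by pairwise disjoint proper faces of $\Gamma$. We call it \emph{shielded} if, for every supporting hyperplane of $P$ containing $\Gamma$, one of the points of $\A\setminus\Gamma$ closest to the hyperplane belongs to $\A_+$; the face $P$ counts as shielded. A face with both properties is \emph{essential}, and $\E\subseteq\mathcal F$ denotes the set of essential faces.

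\begin{thmA}[Theorem \ref{thm:criterion}]\label{A}
For all $c$ and $h$ we have $t_*=\min\bigcup_{\Gamma\in\E}T_\Gamma$. Conversely, for each $\Gamma\in\E$ there is a nonempty open set of signomials that are not copositive, although $T_{\Gamma'}\cap(0,1]=\varnothing$ for every face $\Gamma'\neq\Gamma$.
\end{thmA}

Thus a family of faces gives a valid criterion if and only if it contains $\E$. The saving can be exponential: in Example \ref{ex:quadratic}, $\mathcal F$ has $2^n-n-1$ elements and $\E$ has one. The main step of the proof is to construct, for each essential face, a copositive signomial whose only zero on the compactified orthant lies on that face. The same construction shows which factors of the principal $\A$-determinant bound the copositive cone.

\begin{thmA}[Theorem \ref{thm:boundary}, Corollary \ref{cor:unsigned}]\label{B}
Let $\A\subseteq\Z^n$. The Zariski closure of the boundary, in $\R^\A_{>0}$, of the copositive cone of $(\A_+,\A_-)$ has one irreducible component for each essential face, namely its discriminant.

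If no signs are prescribed, the components correspond to the vertices of $P$ and to the faces $\Gamma$ for which $(\A\cap\Gamma)\setminus\vertices(\Gamma)$ cannot be covered by pairwise disjoint proper faces of $\Gamma$.
\end{thmA}

We then turn to the number of zeros of a critical system. A signed support is \emph{nonseparable} if every regular subdivision of $\A_+$ has a cell containing $\A_-$; the notion is attributed in \cite{FFT} to Telek and de Wolff. For nonseparable supports with $\A_-$ in the interior of $P$, \cite[Theorem C]{FFT} shows that the critical system has a unique positive zero, which is nondegenerate. We prove that uniqueness and nondegeneracy hold on every irreducible face of a nonseparable support, and that each of them characterises nonseparability.

\begin{thmA}[Theorem \ref{thm:unique}]\label{C}
Let $P$ be full dimensional and irreducible. Each of the following properties of the critical system holds for all $c$ if and only if $(\A_+,\A_-)$ is nonseparable: it has at most one positive zero; all its positive zeros are nondegenerate; all its positive zeros have $t=t_*$.
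\end{thmA}

Existence of the zero does not extend. When $\A_-$ meets the boundary of $P$, a nonseparable support can have exponentially many essential faces, and the homotopy of \cite[Theorem 4.6]{FFT} may have no positive zero to converge to (Example \ref{ex:many}). Nevertheless one path suffices, and it is short.

\begin{thmA}[Theorem \ref{thm:tracking}]\label{D}
Let $(\A_+,\A_-)$ be full dimensional and nonseparable, let $h=1$, and let $0<\varepsilon<1$. After solving one linear program, one obtains $t_*$ with relative error at most $\varepsilon$ by at most
\[
3+106\,\nu\log\big(100\,\nu\,\#\A_+/\varepsilon\big)
\]
Newton steps along a single solution path in $n+1$ unknowns. The number $\nu$, defined in \eqref{eq:nu}, depends only on $\A_+$ and on an auxiliary point in a chamber of $\A_+$ containing $\A_-$. If $\A_+$ is the vertex set of a simplex, one can take $\nu=n+1$.
\end{thmA}

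Lastly, a numerical solver can miss nonisolated zeros and make the criterion return a wrong answer \cite[Example 4.1]{FFT}. This is ruled out in \cite[Proposition 4.3]{FFT} for generic coefficients. In Proposition \ref{prop:generic} we rule it out for \emph{every} signomial, by choosing the height function generically instead.

Section \ref{sec:faces} introduces essential faces and proves Theorems \ref{A} and \ref{B}. Section \ref{sec:nonsep} deals with nonseparability and proves Theorem \ref{C}. Section \ref{sec:comp} treats generic heights and proves Theorem \ref{D}.

\section{Copositive signomials and essential faces}\label{sec:faces}

After fixing notation in Section \ref{sub:notation}, we show in Section \ref{sub:essential} that minimal zeros of copositive signomials lie on essential faces. Section \ref{sub:onezero} contains the converse construction. The criterion and the description of the boundary follow in Sections \ref{sub:criterion} and \ref{sub:boundary}.

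\subsection{Notation}\label{sub:notation}

We keep $\A_+,\A_-,\A,P$ as in the introduction. Faces are nonempty, and we write $\A^\Gamma=\A\cap\Gamma$ and $\A^\Gamma_\pm=\A_\pm\cap\Gamma$. Let $\sigma_a=\pm1$ for $a\in\A_\pm$, and extend $h$ by zero to $\A_+$. The set $\cS$ of signomials with signed support $(\A_+,\A_-)$ is identified with $\R^\A_{>0}$. Its copositive members form a convex cone $\cC$, and $\partial\cC$ is the boundary of $\cC$ in $\cS$.

We regard signomials as functions of $y=\log x\in\R^n$, so that $x^a=e^{\ip ay}$. The critical system is
\[
F(c,y)=\sum_{a\in\A}\sigma_ac_a\,e^{\ip ay}\,(1,a)\in\R^{n+1},
\]
and $f$ is \emph{singular} at $y$ if $F(c,y)=0$. Equivalently,
\begin{equation}\label{eq:singular}
\sum_{a\in\A}\sigma_ac_a\,e^{\ip ay}\,v(a)=0\qquad\text{for every affine function }v.
\end{equation}
For a polytope $Q$, let $L_Q$ be the linear space parallel to its affine hull and $y_Q$ the orthogonal projection of $y$ to $L_Q$. Up to a positive factor, $f^\Gamma(y)$ depends only on $y_\Gamma$. We therefore view the critical system of $f_t^\Gamma$ as a square system in $(t,y)\in\R_{>0}\times L_\Gamma$. For functions $\phi,\psi$, we write $\phi\gtrsim\psi$ or $\psi\lesssim\phi$ if $\phi\geq\delta\psi$ for some constant $\delta>0$.

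Let $X\subseteq\R^\A$ be the closure of the set of points $(x^a)_{a\in\A}/\sum_{a\in\A}x^a$. This compact set is the disjoint union of strata $X_\Gamma$, one for each face of $P$. The points $z$ of $X_\Gamma$ are those with $z_a=0$ for $a\notin\Gamma$ and with $(z_a)_{a\in\A^\Gamma}$ proportional to $(e^{\ip ay})_{a\in\A^\Gamma}$, and this identifies $X_\Gamma$ with $\{y\in L_\Gamma\}$; see \cite[Equation (4)]{PS}. We write $z=(\Gamma,y)$ and $f[z]=\sum_a\sigma_ac_az_a$. Then $f[z]$ is a positive multiple of $f^\Gamma(y)$.

The next lemma recovers \cite[Theorem A]{FFT}; for polynomials, compare \cite[Lemma 5.3]{ST}.

\begin{lemma}\label{lem:basic}
A signomial $f\in\cS$ is copositive if and only if $f[\,\cdot\,]\geq0$ on $X$. In that case, $f\in\partial\cC$ if and only if $f$ has a zero in $X$. Moreover, $T$ has a minimum $t_*$, this is the unique $t$ with $f_t\in\partial\cC$, and $f_t\in\cC$ exactly when $t\leq t_*$.
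\end{lemma}

\begin{proof}
The first claim holds because $X_P$ is dense in $X$. Positivity on $X$ is an open condition, while a zero becomes a negative value when the positive coefficients are decreased. This gives the second claim.

Every face has a vertex, and vertices lie in $\A_+$. Hence each function $t\mapsto f_t[z]$ starts from a positive value at $t=0$, and is either constant or strictly decreasing to $-\infty$; the latter happens for $z\in X_P$. By compactness there is a unique $t_*>0$ with $\min_Xf_{t_*}[\,\cdot\,]=0$, and the minimum is positive for $t<t_*$ and negative for $t>t_*$. A zero $(\Gamma,y)$ of $f_{t_*}$ is a minimum of $f_{t_*}^\Gamma$, hence singular. So $t_*=\min T$.
\end{proof}

\subsection{Irreducible and shielded faces}\label{sub:essential}

\begin{definition}
A face $\Gamma$ of $P$ is
\begin{itemize}
\item \emph{irreducible} if $\A_-^\Gamma$ is nonempty and is not contained in a union of pairwise disjoint proper faces of $\Gamma$;
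\item \emph{shielded} if $\Gamma=P$, or if for every affine function $\ell$ that is nonnegative on $P$ and vanishes on $\Gamma$, the minimum of $\ell$ on $\A\setminus\Gamma$ is attained at a point of $\A_+$;
\item \emph{essential} if it is irreducible and shielded.
\end{itemize}
\end{definition}

The first half of the following proof is used for a particular polynomial in \cite[Example 2.8]{BSTW}.

\begin{lemma}\label{lem:minimal}
Let $f\in\partial\cC$, and let $\Gamma$ be minimal among the faces for which $f^\Gamma$ has a zero. Then $\Gamma$ is essential.
\end{lemma}

\begin{proof}
Suppose that $\A_-^\Gamma$ is covered by pairwise disjoint proper faces $\Gamma_1,\dots,\Gamma_r$ of $\Gamma$, where $r\geq0$. Then $f^\Gamma$ is the sum of the $f^{\Gamma_i}$ and of positive terms. Each $f^{\Gamma_i}$ is positive by minimality, so $f^\Gamma$ has no zero. Hence $\Gamma$ is irreducible.

Let $f^\Gamma(y)=0$, and let $\ell(a)=\ip aw+w_0$ be nonnegative on $P$ and zero on $\Gamma$. For $s\in\R$,
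\[
0\leq e^{-sw_0}f(y-sw)=\sum_{a\in\A\setminus\Gamma}\sigma_ac_a\,e^{\ip ay}e^{-s\ell(a)}.
\]
If the minimum of $\ell$ on $\A\setminus\Gamma$ were attained only in $\A_-$, the sum would be negative for large $s$. Hence $\Gamma$ is shielded.
\end{proof}

\subsection{Copositive signomials with a single zero}\label{sub:onezero}

We measure the size of a signomial with a nondegenerate zero at the origin against the functions
\[
M_Q(y)\coloneqq\max_{a\in Q}e^{\ip ay},\qquad \omega_Q(y)\coloneqq\min\big(1,\|y_Q\|^2\big)\,M_Q(y).
\]
Part (ii) of the next lemma is a quantitative form of the nonnegativity of Reznick's agiforms \cite{Rez}.

\begin{lemma}\label{lem:omega}
Let $Q$ be a polytope.
\begin{enumerate}
\item If a signomial $r$ has its exponents in $Q$ and is singular at $0$, then $|r|\lesssim\omega_Q$.
\item If $Q=\conv(S)$ for a finite set $S$, and $m=\sum_{a\in S}\lambda_aa$ is a convex combination with all $\lambda_a>0$, then $\sum_{a\in S}\lambda_ax^a-x^m\gtrsim\omega_Q$.
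\item If $Q=\conv(Q_1\cup Q_2)$ for polytopes with $Q_1\cap Q_2\neq\varnothing$, then $\omega_{Q_1}+\omega_{Q_2}\gtrsim\omega_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A translation of all exponents multiplies both sides by the same monomial. So we may assume $0\in Q$ in (i), $m=0$ in (ii), and $0\in Q_1\cap Q_2$ in (iii). Then $M_Q\geq1$, and it is enough to consider $y\in L_Q$.

Part (i) follows from Taylor's formula for $\|y\|\leq1$, and from $|r|\lesssim M_Q$ for $\|y\|\geq1$.

In (ii) we have $0\in\relint Q$, so $s\coloneqq\max_{a\in S}\ip ay\gtrsim\|y\|$. Therefore
\[
\sum_a\lambda_ax^a-1=\sum_a\lambda_a\big(e^{\ip ay}-1-\ip ay\big)\gtrsim e^s-1-s\gtrsim\min(1,s^2)\,e^s\gtrsim\omega_Q .
\]

For (iii), fix $y$ and assume by symmetry that $M_Q(y)=M_{Q_1}(y)$. If $\|y_{Q_1}\|\geq1$, then $\omega_{Q_1}(y)=M_Q(y)\geq\omega_Q(y)$. Otherwise $M_Q(y)=M_{Q_1}(y_{Q_1})$ is bounded by a constant. Since $M_{Q_i}\geq1$ and $L_Q=L_{Q_1}+L_{Q_2}$, we then get
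\[
\omega_{Q_1}+\omega_{Q_2}\geq\min\big(1,\|y_{Q_1}\|^2+\|y_{Q_2}\|^2\big)\gtrsim\min\big(1,\|y\|^2\big)\gtrsim\omega_Q .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:irreducible}
If $\Gamma$ is irreducible, then there is a signomial $g$ with signed support $(\A_+^\Gamma,\A_-^\Gamma)$ such that $g(0)=0$ and $g\gtrsim\omega_\Gamma$.
\end{proposition}

\begin{proof}
We maintain a list of pairs $(\Gamma_i,g_i)$ with the following properties: $\Gamma_i$ is a face of $\Gamma$; $g_i(0)=0$ and $g_i\gtrsim\omega_{\Gamma_i}$; the signed support of $g_i$ is $(\A_+^{\Gamma_i},B_i)$ with $B_i\subseteq\Gamma_i$; and the sets $B_i$ partition $\A_-^\Gamma$.

We start with one pair for each $b\in\A_-^\Gamma$. Its face $\Gamma_b$ is the one containing $b$ in its relative interior, and its signomial is given by Lemma \ref{lem:omega}(ii) with $S=\A_+^{\Gamma_b}$ and $m=b$.

Suppose that two faces $\Gamma_1,\Gamma_2$ on the list intersect. Let $Q=\conv(\Gamma_1\cup\Gamma_2)$, and let $\Gamma_3$ be the smallest face containing $Q$. A point $m\in\relint Q$ lies in $\relint\Gamma_3$, so there are convex combinations
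\[
m=\sum_{a\in\A_+^{\Gamma_3}}\lambda_aa=\sum_{a\in\A_+^{\Gamma_1}\cup\A_+^{\Gamma_2}}\mu_aa,\qquad\text{with all }\lambda_a>0.
\]
For small $\epsilon>0$, put
\[
g_3=\Big[g_1+g_2-\epsilon\Big(\sum\mu_ax^a-x^m\Big)\Big]+\epsilon\Big(\sum\lambda_ax^a-x^m\Big).
\]
The square bracket is nonnegative by Lemma \ref{lem:omega}(i) and (iii). Hence $g_3\gtrsim\omega_{\Gamma_3}$ by Lemma \ref{lem:omega}(ii), and clearly $g_3(0)=0$. The two terms $\pm\epsilon x^m$ cancel, and the terms $\epsilon\mu_ax^a$ are subtracted from positive terms of $g_1+g_2$. So $g_3$ has signed support $(\A_+^{\Gamma_3},B_1\cup B_2)$, and we replace the two pairs by $(\Gamma_3,g_3)$.

The process ends with pairwise disjoint faces that cover $\A_-^\Gamma$. By irreducibility one of them is $\Gamma$, which is then the only face on the list.
\end{proof}

\begin{remark}\label{rk:merge}
The merging of faces in this proof is a test for irreducibility. Indeed, if pairwise disjoint proper faces of $\Gamma$ cover $\A_-^\Gamma$, then every face on the list stays inside one of them. So $\Gamma$ is irreducible if and only if the process ends with $\Gamma$.
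\end{remark}

To handle the terms outside $\Gamma$, put $p_\Gamma=\sum_{a\in\A_+\setminus\Gamma}x^a$ and $q_\Gamma=\sum_{b\in\A_-\setminus\Gamma}x^b$.

\begin{lemma}\label{lem:shielded}
If $\Gamma$ is shielded, then $q_\Gamma\lesssim p_\Gamma$ on $\{\|y_\Gamma\|\leq1\}$, and $q_\Gamma\lesssim\omega_\Gamma+p_\Gamma$ on $\R^n$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma\neq P$ and $0\in\Gamma$. Let $b\in\A_-\setminus\Gamma$. For $\|y_\Gamma\|\leq1$, replacing $y$ by $y-y_\Gamma$ changes each monomial by a bounded factor, so assume that $y_\Gamma=0$. Let $s$ be the maximum of $\ip ay$ over $a\in\A_+\setminus\Gamma$. If $s\geq0$, then $s$ is the maximum over $P$. If $s<0$, then $\ell=-\ip\cdot y$ is nonnegative on $P$ and zero on $\Gamma$, and we use that $\Gamma$ is shielded. In both cases $\ip by\leq s$, so $x^b\leq p_\Gamma$.

For $\|y_\Gamma\|\geq1$ we have $\omega_\Gamma+p_\Gamma\geq M_P\geq x^b$.
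\end{proof}

\begin{proposition}\label{prop:onezero}
For every $\Gamma\in\E$ there is $f^\circ\in\cC$ with the following properties.
\begin{enumerate}
\item $f^\circ\gtrsim\omega_\Gamma+p_\Gamma+q_\Gamma$, and $z^\circ=(\Gamma,0)$ is the unique zero of $f^\circ$ in $X$.
\item For all $f$ in a neighbourhood of $f^\circ$, all $h$, and all faces $\Gamma'\neq\Gamma$, we have $T_{\Gamma'}\cap(0,1]=\varnothing$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $g$ from Proposition \ref{prop:irreducible} and let $f^\circ=g+p_\Gamma-\epsilon q_\Gamma$ with $\epsilon>0$ small. Lemma \ref{lem:shielded} gives the inequality in (i), and $f^\circ[z^\circ]=0$. Let $z\in X$ be any zero, obtained as the limit of the points of $X_P$ given by $y_1,y_2,\dots\in\R^n$. The inequality forces $z_a=0$ for $a\notin\Gamma$. Hence $M_\Gamma(y_k)/\sum_{a\in\A}e^{\ip a{y_k}}$ is bounded away from zero, and the inequality now forces $(y_k)_\Gamma\to0$. So $z=z^\circ$.

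For (ii), let $U$ be the set of $z\in X$ such that $(z_a)_{a\in\A^\Gamma}$ is a positive multiple of $(e^{\ip ay})_{a\in\A^\Gamma}$ for some $y\in L_\Gamma$ with $\|y\|<1$. This is an open neighbourhood of $z^\circ$ in $X$, and it meets only strata $X_{\Gamma'}$ with $\Gamma'\supseteq\Gamma$. By Lemma \ref{lem:shielded} and density, $q_\Gamma[z]\lesssim p_\Gamma[z]$ on $U$. Choose an affine function $\ell$ that is zero on $\Gamma$ and positive on $P\setminus\Gamma$. If $\epsilon$ is small enough, there is $\delta>0$ such that
\begin{equation}\label{eq:normal}
\sum_{a\in\A}\sigma_ac_at^{h(a)}\ell(a)z_a\geq\delta\,p_\Gamma[z]\qquad\text{for $z\in U$, $t\leq1$ and $f$ near $f^\circ$}.
\end{equation}
On the compact set $X\setminus U$ we have $f_t[z]\geq f[z]>0$ for $t\leq1$ and $f$ near $f^\circ$.

Suppose now that $f_t^{\Gamma'}$ is singular at $y\in L_{\Gamma'}$, with $t\leq1$. Then $z=(\Gamma',y)$ lies in $U$, so $\Gamma'\supseteq\Gamma$. The left side of \eqref{eq:normal} vanishes by \eqref{eq:singular}, so $p_\Gamma[z]=0$. Thus $\Gamma'$ has no vertex outside $\Gamma$, and $\Gamma'=\Gamma$.
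\end{proof}

\subsection{The optimal criterion for copositivity}\label{sub:criterion}

\begin{theorem}\label{thm:criterion}
Let $h$ be a height function.
\begin{enumerate}
\item For every $f\in\cS$ we have $t_*=\min\bigcup_{\Gamma\in\E}T_\Gamma$.
\item For every $\Gamma\in\E$ there is a nonempty open set of $f\in\cS\setminus\cC$ such that $T_{\Gamma'}\cap(0,1]=\varnothing$ for all faces $\Gamma'\neq\Gamma$.
\end{enumerate}
Consequently, for a family $\mathcal G$ of faces, the equivalence
\[
f\text{ is copositive}\iff T_\Gamma\cap(0,1)=\varnothing\ \text{ for all }\Gamma\in\mathcal G
\]
holds for all $f\in\cS$ if and only if $\E\subseteq\mathcal G$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:basic} and \ref{lem:minimal}, $f^\Gamma_{t_*}$ has a zero for some $\Gamma\in\E$. This zero is singular, which proves (i). For (ii), take the signomials $f$ in the neighbourhood of Proposition \ref{prop:onezero}(ii) that satisfy $f[z^\circ]<0$.
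\end{proof}

\begin{example}[Quadratic forms]\label{ex:quadratic}
Consider quadratic forms in $x_1,\dots,x_n$ with positive diagonal, and record the signs of the nonzero terms $x_ix_j$ in a graph with positive and negative edges. Faces of $P$ correspond to nonempty sets $S\subseteq\{1,\dots,n\}$. The face $S$ is irreducible if and only if $\#S\geq2$ and the negative edges inside $S$ connect $S$.

The face $S$ is shielded if and only if every $j\notin S$ with a negative edge to $S$ also has a positive edge to $S$. Indeed, the functions $\ell$ correspond to weights $w\geq0$ vanishing on $S$. Sufficiency follows from $w_j+w_k\geq\min(2w_j,2w_k)$. For necessity, take $w_j=1$ and $w_k=2$ for the other $k\notin S$.

If all off-diagonal terms are negative, then $\E=\{P\}$, while $\#\mathcal F=2^n-n-1$.
\end{example}

\subsection{The boundary of the copositive cone}\label{sub:boundary}

For $\A\subseteq\Z^n$, let $\nabla_\Gamma\subseteq\C^\A$ be the Zariski closure of the set of Laurent polynomials supported in $\A$ whose truncation at $\Gamma$ has a singular zero in $(\C^*)^n$. It is an irreducible proper subvariety \cite{GKZ}. For a vertex it is a coordinate hyperplane.

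\begin{theorem}\label{thm:boundary}
The following statements hold.
\begin{enumerate}
\item There are pairwise disjoint open subsets $B_\Gamma$ of $\partial\cC$, for $\Gamma\in\E$, whose union is dense. Each $B_\Gamma$ is a real analytic hypersurface diffeomorphic to $\R^{\#\A-1}$, and its members have exactly one zero in $X$, which lies in $X_\Gamma$.
\item If $\A\subseteq\Z^n$, then the $\nabla_\Gamma$ with $\Gamma\in\E$ are distinct hypersurfaces, and their union is the Zariski closure of $\partial\cC$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V_\Gamma$ be the vector space of signomials supported in $\A$ whose truncation at $\Gamma$ is singular at $0$. It has dimension $\#\A-\dim\Gamma-1$. By Lemma \ref{lem:omega}(i) and Proposition \ref{prop:onezero}(i), every $r\in V_\Gamma$ satisfies $|r|\lesssim f^\circ$. So the interior $W_\Gamma$ of the convex set $\cC\cap V_\Gamma$ in $V_\Gamma$ contains $f^\circ$. If $f\in W_\Gamma$, then $f-\delta f^\circ\in\cC$ for some $\delta>0$. Hence $z^\circ$ is the only zero of $f$, and the Hessian of $f^\Gamma$ at $0$ is positive definite on $L_\Gamma$.

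It follows that the map
\[
L_\Gamma\times W_\Gamma\longrightarrow\partial\cC,\qquad (y,f)\longmapsto f(\,\cdot-y)
\]
is injective. It is an immersion, because by the condition on the Hessian, the derivative of $f$ in a nonzero direction of $L_\Gamma$ does not lie in $V_\Gamma$. Its domain and $\partial\cC$ are topological manifolds of dimension $\#\A-1$, so it is an open embedding by invariance of domain. Let $B_\Gamma$ be its image. By Lemma \ref{lem:minimal}, each member of $\partial\cC$ is a translate of a member of $\cC\cap V_\Gamma$ for some $\Gamma\in\E$, and so lies in the closure of $B_\Gamma$. This proves (i).

In (ii), the irreducible proper subvariety $\nabla_\Gamma$ contains the real hypersurface $B_\Gamma$, so it is its Zariski closure. The tangent space of $B_\Gamma$ at $f$ is $\{r:r[z]=0\}$, where $z\in X_\Gamma$ is the zero of $f$. Thus the equation of $\nabla_\Gamma$ involves exactly the coefficients indexed by $\A^\Gamma$, and the hypersurfaces are distinct.
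\end{proof}

\begin{corollary}\label{cor:unsigned}
Let $\A\subseteq\Z^n$ be finite, and let $\cC_\A$ be the cone of all copositive Laurent polynomials supported in $\A$. The Zariski closure of $\partial\cC_\A$ is the union of the $\nabla_\Gamma$ such that $\Gamma$ is a vertex of $\conv(\A)$, or $\A^\Gamma\setminus\vertices(\Gamma)$ is nonempty and not contained in a union of pairwise disjoint proper faces of $\Gamma$.
\end{corollary}

\begin{proof}
The coordinate hyperplane of a vertex supports $\cC_\A$ along a set of codimension one, so it is a component. Any other coordinate hyperplane meets the interior of $\cC_\A$, and so meets $\partial\cC_\A$ in a nowhere dense subset. The remaining components are therefore those of Theorem \ref{thm:boundary}, taken over all choices of signs with positive vertices. A face that is irreducible for some choice satisfies the stated condition. Conversely, a face satisfying it is essential for $\A_-=\A^\Gamma\setminus\vertices(\Gamma)$.
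\end{proof}

For all forms of a degree at least two, every edge contains a point of $\A$ in its relative interior. So all faces qualify, and we recover Nie's result.

\section{Nonseparability and uniqueness}\label{sec:nonsep}

In Section \ref{sub:convex} we express nonseparability by an inequality for convex functions. In Section \ref{sub:unique} we combine it with Proposition \ref{prop:irreducible} to prove Theorem \ref{C}.

\subsection{An inequality for convex functions}\label{sub:convex}

For a convex function $\varphi$ on $P$ and $m\in P$, let $\widehat\varphi(m)$ be the minimum of $\sum\lambda_a\varphi(a)$ over all convex combinations $m=\sum_{a\in\A_+}\lambda_aa$. The function $\widehat\varphi$ is the lower envelope that defines the regular subdivision of $\A_+$ with heights $\varphi(a)$, and $\widehat\varphi\geq\varphi$ by Jensen's inequality. So if a set $D$ lies in a cell of every regular subdivision, there is an affine function $\ell$ with
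\begin{equation}\label{eq:sandwich}
\ell\leq\varphi\ \text{ on }\A_+,\qquad \ell=\widehat\varphi\geq\varphi\ \text{ on }D.
\end{equation}
Let $K=\{u\in\R^\A_{\geq0}:F(u,0)=0\}$. For $u\in K$, the signomial $g_u=\sum_a\sigma_au_ax^a$ is singular at $0$, with Hessian $y\mapsto\sum_a\sigma_au_a\ip ay^2$. The ``only if'' part of the next lemma is also a consequence of \cite[Theorem 3.15]{FFT}, which builds on \cite{Wang}.

\begin{lemma}\label{lem:nonsep}
The pair $(\A_+,\A_-)$ is nonseparable if and only if $g_u$ is copositive for all $u\in K$. If it is separable, then for some $u\in K$ the Hessian of $g_u$ at $0$ has a negative eigenvalue.
\end{lemma}

\begin{proof}
If the pair is nonseparable, apply \eqref{eq:sandwich} with $D=\A_-$ and $\varphi(a)=e^{\ip ay}$. This gives $g_u(y)\geq\sum_a\sigma_au_a\ell(a)=0$.

Conversely, assume that all $g_u$ are copositive. Given a regular subdivision, choose a cell $\conv(S)$, with $S\subseteq\A_+$, that contains the barycentre of $\A_-$, and write the barycentre as a convex combination $\sum_{a\in S}\lambda_aa$. Then $\sum_{a\in S}\lambda_ax^a-\frac1{\#\A_-}\sum_{b\in\A_-}x^b$ is of the form $g_u$, hence copositive. No vertex of its Newton polytope carries a negative coefficient, so $\A_-\subseteq\conv(S)$.

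If the pair is separable, then $g_u$ fails to be copositive for some $u$ on an extreme ray of $K$. By extremality, $(\sigma_au_a)_a$ is, up to scaling, the only affine dependence on the support $Z$ of $u$. By the inequality of arithmetic and geometric means, $Z$ contains at least two points of $\A_-$. So there is a nonzero function $v$ on $Z$ that vanishes on $Z\cap\A_+$ and satisfies $\sum_a\sigma_au_av(a)=0$. It extends to an affine function, whose linear part $y$ satisfies $\sum_a\sigma_au_a\ip ay^2=\sum_a\sigma_au_av(a)^2<0$.
\end{proof}

\subsection{When the critical system has at most one zero}\label{sub:unique}

Suppose that $P$ is full dimensional. Since $\partial f_t/\partial t<0$, a zero $(t,y)$ of the critical system of $f_t$ is nondegenerate if and only if the Hessian of $f_t$ at $y$ is invertible. We state the theorem for $P$; it applies to any irreducible face $\Gamma$ by working in $L_\Gamma$. Note that, by Lemma \ref{lem:nonsep}, nonseparability passes from $(\A_+,\A_-)$ to $(\A_+^\Gamma,\A_-^\Gamma)$.

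\begin{theorem}\label{thm:unique}
Let $P$ be full dimensional and irreducible, and let $h$ be a height function. The following are equivalent.
\begin{enumerate}
\item $(\A_+,\A_-)$ is nonseparable.
\item For every $f\in\cS$, the critical system of $f_t$ has at most one zero $(t,y)\in\R_{>0}\times\R^n$.
\item For every $f\in\cS$, all such zeros are nondegenerate.
\item For every $f\in\cS$, all such zeros satisfy $t=t_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:irreducible} gives $u^0\in K\cap\R^\A_{>0}$ with $g_{u^0}\gtrsim\omega_P$.

Assume (i), and let $(t,y)$ be a zero. Then $f_t(y+\cdot\,)=g_u$ for some $u\in K\cap\R^\A_{>0}$, and $u-\delta u^0\in K$ for small $\delta>0$. By Lemma \ref{lem:nonsep}, $g_u\geq\delta g_{u^0}\gtrsim\omega_P$. So $f_t\in\partial\cC$ and $t=t_*$. Moreover, $y$ is the only zero of $f_{t_*}$, and the Hessian there is positive definite. This proves (ii), (iii) and (iv).

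Assume that (i) fails. Adding a small multiple of $u^0$ to the vector in Lemma \ref{lem:nonsep}, we find $u^1\in K\cap\R^\A_{>0}$ whose Hessian has a negative eigenvalue. For $s\in[0,1]$, let $f^s\in\cS$ have coefficients $(1-s)u^0+su^1$. Then $(1,0)$ is a zero of the critical system of $f^s_t$. It is degenerate for some $s$, so (iii) fails. As $f^1$ is not copositive, (iv) fails.

Suppose that (ii) holds nevertheless. Let $\theta_s(y)$ be the unique $t$ with $f^s_t(y)=0$. This function is smooth in $(s,y)$, we have $\theta_s(0)=1$, and by (ii) the origin is the only critical point of $\theta_s$. The Hessian of $\theta_s$ at $0$ is a positive multiple of that of $f^s$. So the set $J$ of those $s$ for which the origin is a local minimum of $\theta_s$ contains $0$ but not $1$. We reach a contradiction by showing that $J$ is open and closed. This is a special case of the homotopy invariance of critical groups \cite{Chang}, and we include the argument.

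If $s\in J$, the minimum is strict, as the critical point is isolated. So $\theta_{s'}>1$ on a small sphere around the origin for all $s'$ near $s$. The minimum of $\theta_{s'}$ on the enclosed ball is then a critical point, hence the origin. Thus $J$ is open.

Let $s\in\overline J\setminus J$. Choose $\delta>0$ with $\|\nabla\theta_{s'}(y)\|\geq\delta$ for $1\leq\|y\|\leq2$ and all $s'$. There is a segment $I$ in the unit ball, from $0$ to some $y_1$, such that $\theta_s<1+\delta$ on $I$ and $\theta_s(y_1)<1$. The same holds for $\theta=\theta_{s'}$ with some $s'\in J$ near $s$. Along a trajectory of $-\nabla\theta$, crossing the annulus decreases $\theta$ by at least $\delta$. So a trajectory starting on $I$ either enters $\{\theta<1\}$, or stays bounded and converges to $0$. These alternatives exclude each other. Both are open conditions on the starting point, since $0$ is a strict local minimum of $\theta$ and its only critical point. Each occurs at one endpoint of $I$, which contradicts the connectedness of $I$.
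\end{proof}

We deduce the exact range of validity of \cite[Theorems 3.17 and 3.18]{FFT}. Let $\nabla_{>0}\subseteq\cS$ be the signed discriminant, that is, the set of signomials that are singular at some $y\in\R^n$.

\begin{corollary}
For arbitrary real exponents, the following statements hold.
\begin{enumerate}
\item $\partial\cC\subseteq\nabla_{>0}$ if and only if $\E=\{P\}$.
\item $\partial\cC=\nabla_{>0}$ if and only if $\E=\{P\}$ and $(\A_+,\A_-)$ is nonseparable.
\item $\#T=1$ for all $f\in\cS$ if and only if there is a face $\Gamma$ such that $\A_-\subseteq\relint\Gamma$ and $(\A_+^\Gamma,\A_-)$ is nonseparable.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Lemma \ref{lem:minimal} and Proposition \ref{prop:onezero}(i). Part (ii) follows from (i), since Theorem \ref{thm:unique}(iv) says that $\nabla_{>0}\subseteq\partial\cC$.

The ``if'' part of (iii) is \cite[Theorem 3.17]{FFT}. For the converse, let $b,b'\in\A_-$, and let $\Gamma$ be the face with $b\in\relint\Gamma$. The number $t_*$ of the signomial $f^\Gamma$ belongs to $T$. If $b'\notin\Gamma$, it does not depend on $c_{b'}$, whereas $\min T\to0$ as $c_{b'}\to\infty$. So $b'\in\Gamma$, and by symmetry $\A_-\subseteq\relint\Gamma$. Now $\Gamma$ is irreducible and satisfies Theorem \ref{thm:unique}(iv).
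\end{proof}

\begin{example}\label{ex:many}
In the variables $x_0,\dots,x_k,w_1,\dots,w_k$, consider
\[
f_t=x_0+x_0^{-1}-tc_0+\sum_{i=1}^k\Big(w_i\big(x_i+x_i^{-1}-tc_i\big)+w_i^2\Big).
\]
The cone $K$ is generated by the coefficient vectors of the copositive signomials
\[
x_0+x_0^{-1}-2,\qquad w_i(x_i+x_i^{-1}-2),\qquad \tfrac12(x_0+x_0^{-1})-2w_i+w_i^2 .
\]
Indeed, there are $2k+1=\dim K$ of them, and each has a monomial occurring in no other. So the signed support is nonseparable.

For each $S\subseteq\{1,\dots,k\}$, the terms involving no $w_j$ with $j\notin S$ define a face. It is irreducible by Remark \ref{rk:merge}. It is shielded because the exponent of $w_j$ is the midpoint of those of $w_jx_j^{\pm1}$. This gives $2^k$ essential faces. A positive singular zero of $f_t$ requires $tc_i>2>tc_0$ for all $i\geq1$, so the critical system of $P$ has no positive zero if $c_1\leq c_0$.
\end{example}

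\section{Computational aspects}\label{sec:comp}

Section \ref{sub:generic} applies to all signed supports and removes the problem of degenerate zeros. Section \ref{sub:path} constructs the path of Theorem \ref{D}, and Section \ref{sub:scope} discusses its scope.

\subsection{Generic height functions}\label{sub:generic}

\begin{proposition}\label{prop:generic}
Let $f\in\cS$ be arbitrary and $m=\#\A_-$. For all $h\in\R^{\A_-}_{>0}$ outside a set of measure zero, the critical system of every $f_t^\Gamma$ has finitely many zeros with $t\neq1$, and all of them are nondegenerate. For such $h$, $f$ is copositive if and only if no essential face has a nondegenerate zero with $t<1$.

The exceptional set contains at most $CH^{m-1}$ points of $\{1,\dots,H\}^{\A_-}$, where $C$ depends only on the signed support.
\end{proposition}

\begin{proof}
We treat one face at a time, so we may assume that $\Gamma=P$ is full dimensional. Put $u_a=c_at^{h(a)}e^{\ip ay}$. We claim that $0$ is a regular value of $(h,t,y)\mapsto\sum_a\sigma_au_a(1,a)$ on $\{t\neq1\}$. At a zero, let the affine function $v$ annihilate the image of the differential. Differentiating in $h(b)$ gives $u_bv(b)\log t=0$, so $v=0$ on $\A_-$. Differentiating in $y$ and using \eqref{eq:singular} gives $\sum_a\sigma_au_av(a)w(a)=0$ for all affine $w$. Taking $w=v$ shows that $v=0$ on $\A_+$. This proves the claim, and parametric transversality gives nondegeneracy for almost all $h$.

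All sets involved are definable, uniformly in $c$, in the o-minimal structure $\R_{\exp}$ \cite{Wil}. A discrete definable set is finite. By cell decomposition \cite[Chapter 3]{vdD}, the exceptional set is a union of at most $C$ cells of dimension less than $m$, with $C$ independent of $c$. Each such cell projects injectively to a coordinate hyperplane, which gives the count. The statement on copositivity follows from Theorem \ref{thm:criterion}.
\end{proof}

\subsection{One short path for every nonseparable support}\label{sub:path}

Let $(\A_+,\A_-)$ be full dimensional and nonseparable. Then $\A_-$ lies in a \emph{chamber} $D$, that is, an $n$-dimensional cell of the common refinement of all regular subdivisions of $\A_+$. Fix $b_0$ in the interior of $D$, and let $\Lambda$ be the set of simplices with vertices in $\A_+$ that contain $b_0$. Each of them is a cell of a regular subdivision, so it is $n$-dimensional and has $b_0$ in its interior. Write $\lambda_0^\Delta,\dots,\lambda_n^\Delta$ for the barycentric coordinates with respect to $\Delta\in\Lambda$, and define
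\begin{equation}\label{eq:nu}
\nu\coloneqq\max_{\Delta\in\Lambda}\ \max_{a\in\A_+}\ \sum_{i=0}^n\frac{\lambda_i^\Delta(a)^2}{\lambda_i^\Delta(b_0)} .
\end{equation}
Taking for $a$ a vertex of $\Delta$ shows that $\lambda^\Delta_i(b_0)\geq1/\nu$. If $\A_+$ is the vertex set of a simplex with barycentre $b_0$, then $\nu=n+1$.

We replace the critical system by
\begin{equation}\label{eq:shifted}
F(c,y)=\tau\,(1,b_0),\qquad (\tau,y)\in\R_{>0}\times\R^n ,
\end{equation}
where now $c\in\R^\A_{\geq0}$. In terms of the affine function $\eta(a)=\ip ay-\log\tau$, its solutions are the critical points of
\[
\Phi_c(\eta)\coloneqq\sum_{a\in\A}\sigma_ac_ae^{\eta(a)}-\eta(b_0).
\]
Our analysis follows the short-step scheme of interior-point methods \cite{Ren,NN}. The function $\Phi_c$ need not be convex, however, and the local estimates that replace self-concordance come from nonseparability.

\begin{lemma}\label{lem:local}
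Let $\eta$ be a critical point of $\Phi_c$. Put $u_a=c_ae^{\eta(a)}$, and $\|v\|_\eta^2=\nu\sum_a\sigma_au_av(a)^2$ for affine functions $v$.
\begin{enumerate}
\item The signomial $\sum_a\sigma_ac_ax^a$ is copositive, and $\eta$ is the only critical point of $\Phi_c$.
\item $\max_Pv^2\leq\|v\|_\eta^2$. In particular, $\|\cdot\|_\eta$ is a Euclidean norm.
\item If $\|v\|_\eta\leq\frac1{50}$, then $\big|\nu\,\Phi_c''(\eta+v)[w,w]-\|w\|_\eta^2\big|\leq4\,\|v\|_\eta\|w\|_\eta^2$ for all affine $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Criticality means that $\sum_a\sigma_au_a\ell(a)=\ell(b_0)$ for all affine $\ell$. The minimum defining $\widehat\varphi(b_0)$ is attained on an affinely independent set. So by \eqref{eq:sandwich}, for every convex $\varphi$ on $P$ there is $\Delta\in\Lambda$, with vertices $a_0,\dots,a_n$, such that
\begin{equation}\label{eq:order}
\sum_a\sigma_au_a\varphi(a)\geq\widehat\varphi(b_0)=\sum_{i=0}^n\lambda_i^\Delta(b_0)\,\varphi(a_i).
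\end{equation}
Taking $\varphi=e^v$ gives copositivity. For $\varphi=e^v-1-v$, the left side equals $\Phi_c(\eta+v)-\Phi_c(\eta)$, and the right side is positive unless $v=0$. So every critical point is the strict global minimum, which proves (i).

For (ii), take $\varphi=v^2$. For $a\in\A_+$, the Cauchy--Schwarz inequality and \eqref{eq:order} give
\[
v(a)^2=\Big(\sum_i\lambda_i^\Delta(a)v(a_i)\Big)^2\leq\nu\sum_i\lambda_i^\Delta(b_0)v(a_i)^2\leq\|v\|_\eta^2 .
\]

For (iii), write $v=rv_1$ with $0\leq r\leq\frac1{50}$, and assume that $\|v_1\|_\eta=\|w\|_\eta=1$. Then $|v_1|,|w|\leq1$ on $P$. We must bound $\nu\sum_a\sigma_au_a\chi(a)$ for $\chi=(e^{rv_1}-1)w^2$. Along a line on which $v_1$ and $w$ have slopes $\alpha$ and $\beta$, the second derivative of $\chi$ is
\[
e^{rv_1}\big(r^2w^2\alpha^2+4rw\alpha\beta\big)+2\big(e^{rv_1}-1\big)\beta^2 .
\]
On $P$, its absolute value is at most
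\[
e^r(r^2+2r)\alpha^2+\big(2re^r+2(e^r-1)\big)\beta^2\leq3r\alpha^2+5r\beta^2.
\]
Hence, with $\psi=\frac r2(3v_1^2+5w^2)$, the functions $\psi\pm\chi$ are convex on $P$. They are also nonnegative there, since $|\chi|\leq(e^r-1)w^2$. Now \eqref{eq:order} yields
\[
\nu\Big|\sum_a\sigma_au_a\chi(a)\Big|\leq\nu\sum_a\sigma_au_a\psi(a)=4r .\qedhere
\]
\end{proof}

We say that $\xi$ \emph{approximates} the critical point $\eta$ if $\|\xi-\eta\|_\eta\leq\frac1{50}$.

\begin{lemma}\label{lem:step}
Let $\eta$ be a critical point of $\Phi_c$, and let $c'\in\R^\A_{\geq0}$ satisfy
\begin{equation}\label{eq:step}
\sum_{a\in\A}|c'_a-c_a|\,e^{\eta(a)}\leq\frac1{100\,\nu}.
\end{equation}
Then $\Phi_{c'}$ has a critical point $\eta'$, and one Newton step for $\Phi'_{c'}=0$ takes any approximation of $\eta$ to an approximation of $\eta'$.
\end{lemma}

\begin{proof}
We use the Euclidean structure $\|\cdot\|=\|\cdot\|_\eta$. Let $B$ be the closed ball of radius $\frac1{50}$ around $\eta$, and let $G(\xi)$ be the Hessian operator of $\nu\Phi_{c'}$ at $\xi$. By Lemma \ref{lem:local}(ii), (iii) and \eqref{eq:step},
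\[
\|G(\xi)-\mathrm{Id}\|\leq\tfrac4{50}+\tfrac1{100}e^{1/50}<\tfrac1{10}\qquad\text{for }\xi\in B,
\]
and the gradient of $\nu\Phi_{c'}$ at $\eta$ has norm at most $\frac1{100}$. By strong convexity, the minimiser $\eta'$ of $\Phi_{c'}$ on $B$ satisfies $\frac9{10}\|\eta'-\eta\|^2\leq\frac1{100}\|\eta'-\eta\|$. So $\|\eta'-\eta\|\leq\frac1{90}$, and $\eta'$ is an interior point of $B$, hence critical.

For $\xi\in B$, the Newton iterate $\xi'$ satisfies $\xi'-\eta'=G(\xi)^{-1}\big(G(\xi)-\overline G\big)(\xi-\eta')$, where $\overline G$ is the average of $G$ on the segment from $\eta'$ to $\xi$. Thus $\|\xi'-\eta'\|\leq\frac29\big(\frac1{50}+\frac1{90}\big)<\frac1{100}$. Since $\|\cdot\|_{\eta'}^2\leq\frac{11}{10}\|\cdot\|^2$, the point $\xi'$ approximates $\eta'$.
\end{proof}

\begin{theorem}\label{thm:tracking}
Let $(\A_+,\A_-)$ be full dimensional and nonseparable, and let $f\in\cS$. Take $h=1$, and let $c(t)$ be the coefficient vector of $f_t$ for $t\geq0$.
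\begin{enumerate}
\item The system \eqref{eq:shifted} with coefficients $c(t)$ has a solution if and only if $t<t_*$. The solution is unique and nondegenerate, so it traces an analytic path over $[0,t_*)$.
\item For $0<\varepsilon<1$, one linear program and at most $3+106\,\nu\log(100\,\nu\,\#\A_+/\varepsilon)$ Newton steps produce a number $t$ with $(1-\varepsilon)t_*\leq t<t_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The start solution.} Let $\eta$ maximise $\eta(b_0)$ subject to $\eta(a)\leq-\log c_a$ for all $a\in\A_+$. By linear programming duality, equality holds at the vertices $a_0,\dots,a_n$ of some $\Delta\in\Lambda$. So $\eta$ is an exact critical point for the coefficient vector with entries $\lambda_i^\Delta(b_0)c_{a_i}$ at the points $a_i$ and zero elsewhere.

\emph{Reaching $t=0$.} Let $\delta=1/(100\,\nu\,\#\A_+)$. We first give each remaining $a\in\A_+$ the coefficient $\delta c_a$. This satisfies \eqref{eq:step}, as $c_ae^{\eta(a)}\leq1$. The coefficient of every $a\in\A_+$ now lies in $[\delta c_a,c_a]$. We repeatedly multiply it by $1+\frac1{100\nu}$, capping it at $c_a$. While the negative terms are absent, a critical point satisfies $\sum_au_a=1$, so \eqref{eq:step} holds each time. After at most $1+\lceil101\,\nu\log(1/\delta)\rceil$ Newton steps in total, we have an approximation of the critical point for $c(0)$.

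\emph{Increasing $t$.} Put $q(\xi)=\sum_{b\in\A_-}c_be^{\xi(b)}$. Given an approximation $\xi$ of the critical point $\eta$ for $c(t)$, let
\[
t'=t+\frac1{103\,\nu\,q(\xi)} .
\]
By Lemma \ref{lem:local}(ii), $e^{-1/50}\leq q(\xi)/q(\eta)\leq e^{1/50}$. Therefore
\begin{equation}\label{eq:increment}
\frac1{106\,\nu}\leq(t'-t)\,q(\eta)\leq\frac1{100\,\nu}.
\end{equation}
By Lemma \ref{lem:step}, a critical point exists for every parameter in $[t,t']$, and one Newton step gives an approximation for $t'$. By Lemma \ref{lem:local}(i), $f_{t'}$ is copositive, so $t<t'\leq t_*$. In particular, a critical point can exist only for $t<t_*$.

Criticality gives $\sum_a\sigma_ac(t)_ae^{\eta(a)}=1$, and copositivity of $f_{t_*}$ gives $\sum_a\sigma_ac(t_*)_ae^{\eta(a)}\geq0$. Subtracting, we get $(t_*-t)\,q(\eta)\leq1$. With \eqref{eq:increment} this yields
\[
t_*-t'\leq\Big(1-\frac1{106\,\nu}\Big)(t_*-t).
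\]
Starting from $t=0$, we reach $t\geq(1-\varepsilon)t_*$ in $\lceil106\,\nu\log(1/\varepsilon)\rceil$ steps. Adding the two counts proves (ii). As the iterates tend to $t_*$, a solution exists for every $t<t_*$. Uniqueness and nondegeneracy follow from Lemma \ref{lem:local}(i) and (ii).
\end{proof}

\subsection{Scope and limitations}\label{sub:scope}

For separable supports, the linear homotopy of \cite[Section 4.2]{FFT} cannot be repaired by a better start system. Suppose that the support is separable and that $\A_-$ lies in no proper face of $P$, so that $K$ contains a positive vector. Let the start signomial be singular at $\hat y$. Lemma \ref{lem:nonsep} and a translation give $f\in\cS\setminus\cC$ that is also singular at $\hat y$. The homotopy to $f$ then has the constant solution path $(1,\hat y)$, although $t_*<1$.

Theorem \ref{thm:tracking} counts Newton steps in exact real arithmetic, and it takes $b_0$ and an upper bound for $\nu$ as given data of the support. The number $\nu$ is large when the chamber is thin or some points of $\A_+$ are far away. So the theorem is not a polynomial bound in the bit size of a varying support, and we do not know whether this path admits one. The relative entropy programs of \cite{CS}, which apply under the hypotheses of \cite[Theorem B]{FFT}, are convex, but they use on the order of $\#\A_+\cdot\#\A_-$ unknowns rather than $n+1$.

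\begin{thebibliography}{99}

\bibitem{BSTW} L.~Baldi, R.~Sinn, M.~L. Telek, and J.~Weigert. Toric extensions of P\'olya's theorem. arXiv:2511.07342, 2025.

\bibitem{CS} V.~Chandrasekaran and P.~Shah. Relative entropy relaxations for signomial optimization. \emph{SIAM J. Optim.}, 26(2):1147--1173, 2016.

\bibitem{Chang} K.-C. Chang. \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}. Birkh\"auser, 1993.

\bibitem{CFMW} C.~Conradi, E.~Feliu, M.~Mincheva, and C.~Wiuf. Identifying parameter regions for multistationarity. \emph{PLoS Comput. Biol.}, 13(10), 2017.

\bibitem{vdD} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{FFT} E.~Feliu, J.~Ferrer, and M.~L. Telek. Copositivity, discriminants and nonseparable signed supports. arXiv:2512.07373, 2025.

\bibitem{GKZ} I.~M. Gel'fand, M.~M. Kapranov, and A.~V. Zelevinsky. \emph{Discriminants, Resultants, and Multidimensional Determinants}. Birkh\"auser, 1994.

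\bibitem{NN} Y.~Nesterov and A.~Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.

\bibitem{Nie} J.~Nie. Discriminants and nonnegative polynomials. \emph{J. Symbolic Comput.}, 47(2):167--191, 2012.

\bibitem{PS} A.~F. Pir and F.~Sottile. Irrational toric varieties and secondary polytopes. \emph{Discrete Comput. Geom.}, 67:1053--1079, 2022.

\bibitem{Ren} J.~Renegar. A polynomial-time algorithm, based on Newton's method, for linear programming. \emph{Math. Programming}, 40:59--93, 1988.

\bibitem{Rez} B.~Reznick. Forms derived from the arithmetic-geometric inequality. \emph{Math. Ann.}, 283(3):431--464, 1989.

\bibitem{ST} B.~Sturmfels and M.~L. Telek. Copositive geometry of Feynman integrals. \emph{Lett. Math. Phys.}, 115:74, 2025.

\bibitem{Wang} J.~Wang. Nonnegative polynomials and circuit polynomials. \emph{SIAM J. Appl. Algebra Geom.}, 6(2):111--133, 2022.

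\bibitem{Wil} A.~J. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{J. Amer. Math. Soc.}, 9(4):1051--1094, 1996.

\end{thebibliography}

\end{document}
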